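\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.2}
\newtheorem*{sharpthm}{Theorem 4.4}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Two Dehn twists and derivatives of genus three knots]{Two Dehn twists and the triple linking numbers of derivatives of genus three knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metabolizer on a genus three Seifert surface determines an integer $d$ through the Seifert form. J.~Park proved that every multiple of $d$ is the difference of the triple linking numbers of two derivatives associated with that metabolizer. We give a short proof on the given surface. A commutator of two Dehn twists carries one derivative to another, and when the components are placed at three different heights, the change in the triple linking number is a sum of three $2\times2$ determinants. The same computation shows that no other differences occur between derivatives with the same homology classes.
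\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a genus three Seifert surface for a knot $K\subset S^3$. Its Seifert form is the pairing $\lk(x,y^+)$ on $H_1(F)$, where $y^+$ is obtained by pushing $y$ to the positive side of $F$. A \emph{metabolizer} is a rank three summand $H\subset H_1(F)$ on which this pairing is zero, and $K$ is \emph{algebraically slice} when one exists. A \emph{derivative} associated with $H$ is an ordered triple of disjoint oriented simple closed curves on $F$ whose classes are a basis of $H$. A derivative $L$ has vanishing pairwise linking numbers, so Milnor's triple linking number $\mu(L):=\bar\mu_L(123)$ is an integer. Let $S_{K,H}$ be the set of differences $\mu(L)-\mu(L')$, where $L$ and $L'$ are derivatives associated with $H$. Let $S_{K,H,\{b_1,b_2,b_3\}}$ be the subset obtained when the $i$th components of $L$ and $L'$ must both represent a given class $b_i$.

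Milnor invariants of derivatives were considered by Jang, Kim and Powell \cite{JKP14} for boundary links, and then by Park \cite{Pa16} for knots. Our purpose is to give a simpler proof of Park's main result \cite[Theorem 4.3]{Pa16}.

\begin{mainthm}[Park]
Let $F$ be a genus three Seifert surface for $K$, and let $a_1,b_1,a_2,b_2,a_3,b_3$ be a symplectic basis of $H_1(F)$ such that $b_1,b_2,b_3$ span a metabolizer $H$. Write the Seifert matrix in this basis as
\[
M=\begin{pmatrix}
 * & a & * & x_1 & * & y_1 \\
 a-1 & 0 & x_2 & 0 & y_2 & 0 \\
 * & x_2 & * & b & * & z_1 \\
 x_1 & 0 & b-1 & 0 & z_2 & 0 \\
 * & y_2 & * & z_2 & * & c \\
 y_1 & 0 & z_1 & 0 & c-1 & 0
\end{pmatrix},
\]
and put $d=(a-1)(b-1)(c-1)-abc+x_1x_2+y_1y_2+z_1z_2$. Then
\[
S_{K,H}\supseteq S_{K,H,\{b_1,b_2,b_3\}}\supseteq d\,\Z .
\]
\end{mainthm}

The proof in \cite{Pa16}, which is the only one we know of, first replaces $K$ by a model knot, using a theorem of Naik and Stanford \cite{NS03} and a formula for string link infection. It then draws a family of derivatives on the model, and evaluates $\mu$ by tubing a Seifert surface for one component around the others. None of these steps is needed here. We put the three components on parallel copies of $F$, where they can be changed one at a time, and read each change directly from the definition of $\mu$ (Lemma~\ref{lem:effect}). The new derivatives are the images of a single one under the powers of one diffeomorphism (Lemma~\ref{lem:twist}). Besides Milnor's definition, the proof uses only the cyclic symmetry of $\mu$ and the fact that a symplectic basis can be realized by curves.

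Park asked whether the multiples of $d$ are the only differences. Park and Powell \cite[Theorem B]{PP18} showed that they are, for compatibly oriented derivatives, when the matrix $B$ of Section~\ref{sec:band} is diagonal and its entries satisfy certain nonvanishing and coprimality conditions. A short supplement to our proof removes these conditions (see also Remark~\ref{rem:bases}).

\begin{sharpthm}
In the setting of Theorem~\ref{thm:main}, $S_{K,H,\{b_1,b_2,b_3\}}=d\,\Z$.
\end{sharpthm}

The ingredients have a history. Our diffeomorphism is the Borromean pure braid on a subsurface, also known as a simply intersecting pair map. Lemma~\ref{lem:twist} is a known kind of computation of Johnson's homomorphism \cite{Jo80} (compare \cite{Ch14}), which we carry out by hand. The use of the boundary word in Theorem~\ref{thm:sharp} also goes back to \cite{Jo80}. Johnson related his homomorphism to triple cup products in $3$-manifolds; see \cite[Proposition 4.15]{Ka26}. Curves stacked at different heights appear in related settings in \cite{GL05,Hi25}. Finally, Davis, Martin, Otto and Park \cite{DMOP19} obtain the same integer $d$ from string link infections, which modify the knot rather than the curves on a fixed surface.

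\section{Preliminaries}

\subsection{Band form and Seifert matrix}\label{sec:band}
Take a rectangle with three holes in a horizontal row, and let $t_i$ be the vertical segment from the bottom edge $E$ to the $i$th hole (Figure~\ref{fig}). For each $i$, attach a band joining the two ends of $t_i$, keeping the surface orientable. The result has one boundary circle and Euler characteristic $-5$, so it has genus three.

We use the contractible set $E$ as base point. Let $\alpha_i$ be the loop that goes up $t_i$, clockwise around the $i$th hole, and back down $t_i$. Let $\beta_i$ be the loop that goes up $t_i$ and returns through the $i$th band. These six loops freely generate the fundamental group, and their classes are a symplectic basis for one of the two orientations of the surface. Every symplectic automorphism of the first homology is induced by a diffeomorphism \cite[Theorem 6.4]{FM12}. We may therefore identify this surface with $F$ so that $\alpha_i$ represents $a_i$ and $\beta_i$ represents $b_i$. The $\beta_i$ are disjoint simple closed curves, so $L_0=(\beta_1,\beta_2,\beta_3)$ is a derivative. We write $\pi=\pi_1(F)$.

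\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,-1.3) rectangle (8,1.3);
\foreach \k in {1,2,3}{
  \draw (2*\k,0) circle (0.3);
  \node at (2*\k,0) {\small $\k$};
  \draw[thick] (2*\k,-1.3)--(2*\k,-0.3);
  \node[right] at (2*\k,-1.05) {$t_{\k}$};
}
\draw[dashed] (3,0) ellipse (1.9 and 0.75);
\draw[dashed] (5,0) ellipse (1.9 and 0.75);
\node at (1.3,0.7) {$U$};
\node at (6.7,0.7) {$V$};
\node[below] at (7.3,-1.3) {$E$};
\end{tikzpicture}
\caption{The surface before the bands are attached. The curve $U$ encloses holes $1$ and $2$, and $V$ encloses holes $2$ and $3$.}\label{fig}
\end{figure}

The entries of $M$ that we need are
\begin{equation}\label{eq:lk}
\lk(a_r,b_s^+)=B_{rs},\qquad \lk(a_r^+,b_s)=B_{rs}-\delta_{rs},\qquad \lk(b_r,b_s^+)=0,
\end{equation}
where
\[
B=\begin{pmatrix} a&x_1&y_1\\ x_2&b&z_1\\ y_2&z_2&c\end{pmatrix}.
\]

\subsection{Milnor's triple linking number}
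For a group $G$, put $[g,h]=ghg^{-1}h^{-1}$, $G_2=[G,G]$ and $G_{q+1}=[G,G_q]$. The symbol $\equiv$ denotes equality modulo $G_3$. Modulo $G_3$, commutators are central, and $[g,h]$ is an alternating bilinear function of the classes of $g$ and $h$ in $G/G_2$.

Let $(J_1,J_2,J_3)$ be an oriented link with vanishing pairwise linking numbers, and let $G=\pi_1(S^3\setminus(J_1\cup J_2))$, with meridians $m_1,m_2$. By \cite[Theorem 4]{Mi57}, $G_2/G_3$ is infinite cyclic, generated by $[m_1,m_2]$. The loop $J_3$ lies in $G_2$, so its class modulo $G_3$ does not depend on a basing. The triple linking number is defined by
\begin{equation}\label{eq:def}
J_3\equiv[m_1,m_2]^{\mu(J_1,J_2,J_3)}.
\end{equation}
It is invariant under cyclic permutations of the components \cite[Theorem 6]{Mi57}. The class of a loop in $G/G_2$ is given by its linking numbers with $J_1$ and $J_2$, so bilinearity gives, for all $g,h\in G$,
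\begin{equation}\label{eq:comm}
[g,h]\equiv[m_1,m_2]^{D},\qquad
D=\begin{vmatrix}\lk(g,J_1)&\lk(g,J_2)\\ \lk(h,J_1)&\lk(h,J_2)\end{vmatrix}.
\end{equation}

\section{The effect of commutators on Milnor's triple linking number}

Define elements of $\pi$ by
\[
w_1=[\alpha_2,\alpha_3],\qquad w_2=[\alpha_3,\alpha_1],\qquad w_3=[\alpha_1,\alpha_2].
\]

\begin{lemma}\label{lem:effect}
Let $L=(\gamma_1,\gamma_2,\gamma_3)$ be a derivative and $n$ an integer. Suppose that, for some basings, $\gamma_i\equiv w_i^{\,n}\beta_i$ in $\pi$ for $i=1,2,3$. Then $\mu(L_0)-\mu(L)=nd$.
\end{lemma}

\begin{proof}
Take disjoint parallel copies $F_1,F_2,F_3$ of $F$, each on the positive side of the previous one. The components of a derivative are disjoint in $F$, so pushing the $i$th component to $F_i$, for each $i$, is an isotopy of the link. Do this to both $L_0$ and $L$. Now pass from $L_0$ to $L$ in three steps, where step $i$ replaces $\beta_i$ by $\gamma_i$ on $F_i$. Curves on different copies cannot meet, so at each stage we have a link. Its components represent $b_1,b_2,b_3$, so its pairwise linking numbers vanish.

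Consider step $i$. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and let $J_j\subset F_j$ and $J_k\subset F_k$ be the two components that stay fixed. The whole surface $F_i$ lies in their complement. Hence the relation $\gamma_i\equiv[\alpha_j,\alpha_k]^n\beta_i$ also holds in $\pi_1(S^3\setminus(J_j\cup J_k))$. By cyclic symmetry, \eqref{eq:def} and \eqref{eq:comm}, this step adds $nD_i$ to $\mu$, where
\[
D_i=\det\bigl(\lk(\alpha_r,J_s)\bigr)_{r,s\in\{j,k\}}
\]
and the loops $\alpha_r$ are taken on $F_i$. By \eqref{eq:lk}, the entry $\lk(\alpha_r,J_s)$ is $B_{rs}$ if $s>i$, and $B_{rs}-\delta_{rs}$ if $s<i$. Therefore
\[
D_1+D_2+D_3=
\begin{vmatrix} b&z_1\\ z_2&c\end{vmatrix}+
\begin{vmatrix} a-1&y_1\\ y_2&c\end{vmatrix}+
\begin{vmatrix} a-1&x_1\\ x_2&b-1\end{vmatrix}.
\]
Since $bc+(a-1)c+(a-1)(b-1)=abc-(a-1)(b-1)(c-1)$, this sum is $-d$.
\end{proof}

\section{Main theorem and applications}

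It remains to realize the words $w_i^{\,n}\beta_i$ by disjoint simple closed curves.

\begin{lemma}\label{lem:twist}
There is a diffeomorphism $f$ of $F$, fixing $E$, such that $f^n(\beta_i)\equiv w_i^{\,n}\beta_i$ in $\pi$ for all $n\in\Z$ and $i=1,2,3$.
\end{lemma}

\begin{proof}
Read clockwise, the curves $U$ and $V$ of Figure~\ref{fig} represent $u=\alpha_1\alpha_2$ and $v=\alpha_2\alpha_3$. Let $\sigma$ and $\tau$ be the Dehn twists about $U$ and $V$, in the sense for which an arc entering the curve acquires one clockwise turn. The curve $U$ crosses $t_1$ and $t_2$ once each and misses $t_3$, while $V$ crosses $t_2$ and $t_3$ once each and misses $t_1$. Hence
\begin{align*}
\sigma(\alpha_i)&=u\alpha_iu^{-1}, & \sigma(\beta_i)&=u\beta_i && (i=1,2),\\
\tau(\alpha_i)&=v\alpha_iv^{-1}, & \tau(\beta_i)&=v\beta_i && (i=2,3),
\end{align*}
and the remaining generators are fixed. In particular,
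\[
\sigma(v)=u\alpha_2u^{-1}\alpha_3\equiv w_3v,\qquad
\tau(u)=\alpha_1v\alpha_2v^{-1}\equiv w_1^{-1}u .
\]
Composing the twists in the two possible orders gives
\begin{align*}
\sigma\tau(\beta_1)&=u\beta_1, & \tau\sigma(\beta_1)&\equiv w_1^{-1}u\beta_1,\\
\sigma\tau(\beta_2)&\equiv w_3\,vu\beta_2, & \tau\sigma(\beta_2)&\equiv w_1^{-1}uv\beta_2,\\
\sigma\tau(\beta_3)&\equiv w_3\,v\beta_3, & \tau\sigma(\beta_3)&=v\beta_3 .
\end{align*}
For the middle row, note that $vu=[v,u]\,uv\equiv w_3^{-1}w_2w_1^{-1}uv$. Thus in all three rows
\[
\sigma\tau(\beta_i)\equiv w_i\cdot\tau\sigma(\beta_i).
\]
Both twists preserve the homology classes of $\alpha_1,\alpha_2,\alpha_3$, so they fix each $w_i$ modulo $\pi_3$. Therefore $f=(\tau\sigma)^{-1}\sigma\tau$ satisfies $f(\beta_i)\equiv w_i\beta_i$ and $f(w_i)\equiv w_i$. The formula for $f^n$ follows.
\end{proof}

\begin{theorem}\label{thm:main}
With $K$, $H$, $b_1,b_2,b_3$ and $d$ as in the introduction,
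\[
S_{K,H}\supseteq S_{K,H,\{b_1,b_2,b_3\}}\supseteq d\,\Z .
\]
\end{theorem}

\begin{proof}
The first inclusion holds by definition. For $n\in\Z$, the curves $f^n(\beta_1)$, $f^n(\beta_2)$, $f^n(\beta_3)$ are simple and disjoint, and by Lemma~\ref{lem:twist} they represent $b_1,b_2,b_3$. So they form a derivative $L_n$, and Lemma~\ref{lem:effect} gives $\mu(L_0)-\mu(L_n)=nd$.
\end{proof}

This completes the proof of Park's theorem. Since $L_0$ does not depend on $n$, we also recover \cite[Corollary 4.5]{Pa16}, which concerns a surface for the unknot with $B$ the identity matrix, and hence $d=-1$.

\begin{corollary}
If $d=\pm1$, then every integer is the triple linking number of a derivative associated with $H$.
\end{corollary}

\begin{proof}
The numbers $\mu(L_n)=\mu(L_0)-nd$ exhaust $\Z$.
\end{proof}

As a second application of the method, we prove the reverse inclusion.

\begin{theorem}\label{thm:sharp}
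In the setting of Theorem~\ref{thm:main}, $S_{K,H,\{b_1,b_2,b_3\}}=d\,\Z$.
\end{theorem}

\begin{proof}
Let $L$ be a derivative representing $b_1,b_2,b_3$. It suffices to show that $\mu(L_0)-\mu(L)\in d\,\Z$. Both links have connected complement in $F$, because their classes are linearly independent. Hence some diffeomorphism $h$ of $F$, fixing $\partial F$ pointwise, carries $L_0$ to $L$ as an ordered oriented link \cite[Section 1.3]{FM12}. Base $\pi$ at an endpoint of $E$, which lies on $\partial F$. As $h$ preserves intersection numbers and fixes $H$, the class $h(a_i)-a_i$ has zero intersection with $H$, and so lies in $H$.

Killing the $\beta_i$ maps $\pi$ onto the free group $\Phi$ on $\alpha_1,\alpha_2,\alpha_3$. Let $A_i$ and $W_i$ be the images of $h(\alpha_i)$ and $h(\beta_i)$. Then $A_i\in\alpha_i\Phi_2$ and $W_i\in\Phi_2$. The boundary of $F$ represents
\[
\alpha_1\alpha_2\alpha_3\,(\beta_3^{-1}\alpha_3^{-1}\beta_3)(\beta_2^{-1}\alpha_2^{-1}\beta_2)(\beta_1^{-1}\alpha_1^{-1}\beta_1).
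\]
This element is fixed by $h$ and is trivial in $\Phi$, so the same word in the $A_i$ and $W_i$ is trivial. Modulo $\Phi_4$ we have $W_i^{-1}A_i^{-1}W_i=[W_i,\alpha_i]A_i^{-1}$, and the commutator is central. It follows that $(W_1,W_2,W_3)$ lies in the kernel of the surjection
\[
(\Phi_2/\Phi_3)^3\to\Phi_3/\Phi_4,\qquad (g_1,g_2,g_3)\mapsto[g_1,\alpha_1][g_2,\alpha_2][g_3,\alpha_3].
\]
By Witt's formula \cite[Chapter 5]{MKS66} these groups are free abelian of ranks $9$ and $8$, so the kernel is infinite cyclic. By the Jacobi identity it contains the primitive element $(w_1,w_2,w_3)$. Hence there is one integer $n$ with $W_i\equiv w_i^{\,n}$ for all $i$.

Now $h(\beta_i)\beta_i^{-1}$ lies in $\pi_2$ and maps to $W_i$. Expanding it in commutators of the generators gives $h(\beta_i)\equiv e_iw_i^{\,n}\beta_i$, where $e_i$ is a product of commutators $[g,\beta_r]^{\pm1}$. Repeat the proof of Lemma~\ref{lem:effect}. By \eqref{eq:lk}, each $\beta_r$ has zero linking number with $J_j$ and $J_k$, so by \eqref{eq:comm} the factor $e_i$ contributes nothing. Thus $\mu(L_0)-\mu(L)=nd$.
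\end{proof}

\begin{remark}\label{rem:bases}
Other bases of $H$ are handled by sliding one component over another on $F$. A slide of $J_3$ multiplies it, in the group $G$ of \eqref{eq:def}, by a conjugate of a zero-framed longitude of $J_1$ or $J_2$, or of its inverse. These longitudes lie in $G_3$, since a two-component link with linking number zero has vanishing Milnor invariants of length three. By cyclic symmetry, no slide changes $\mu$. Slides realize all elementary changes of basis, and these generate $SL_3(\Z)$.

Consequently the differences between derivatives that induce the same orientation of $H$, which form the set studied in \cite{PP18}, are exactly the multiples of $d$. Reversing a component negates $\mu$, so without this convention $S_{K,H}$ is the union of $d\,\Z$ and the cosets $\pm2\mu(L_0)+d\,\Z$. All of these statements concern the fixed surface $F$.
\end{remark}

\end{document}
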